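\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CP}{\mathbb{CP}}

\title{Toric Sasakian manifolds without logarithmic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Palmieri and Shen described the logarithmic term of the Szeg\H o kernel of a compact Sasakian
manifold by the Bergman coefficients of the transverse metric. We use their description to classify,
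in every dimension, the compact toric Sasakian manifolds without logarithmic term. The Szeg\H o
kernel of some invariant volume form has none exactly when the moment polytope is combinatorially a
product of simplices and the CR structure is one explicit structure determined by the moment cone.
We then single out the Bergman logarithmically flat structures, and those whose Szeg\H o kernel for
the Sasakian volume form has no logarithmic term. The latter are never irregular, and they include
infinitely many simply connected five-dimensional examples which are not locally homogeneous.
A polarized toric manifold has an invariant Bergman logarithmically flat metric if and only if it is
a generalized Bott manifold, and the metric is then unique up to the complex torus.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be the compact strictly pseudoconvex boundary of a domain of complex dimension $n+1$. The
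Bergman kernel of the domain, and the Szeg\H o kernel of a volume form on $X$, have at $X$ a pole
and a logarithmic singularity \cite{Fef,BS}. The problem of finding all $X$ for which the logarithm
is absent goes back to Ramadanov \cite{Ram} and, for circle bundles, to Lu and Tian \cite{LT}.
For $n\ge2$ there are non-spherical solutions: the circle bundles over compact Hermitian symmetric
spaces \cite{EZ}, and over all compact locally homogeneous polarized K\"ahler manifolds
\cite{ALZ,EXX1,EXX2}. Local rigidity near the symmetric examples is proved in \cite{LT,LPZ,LS}.
For the Bergman kernel, Lu and Shi found an inhomogeneous example over the blow-up of $\CP^n$ at a
point \cite[App.~A]{LS}. For the Szeg\H o kernel of a compact Sasakian manifold, with its natural
volume form, all the examples we know of in the literature are locally homogeneous.

We solve the classification problem for toric Sasakian manifolds, for both kernels, with no
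restriction on the dimension, the topology or the Reeb field. The solution also shows that a compact
Sasakian manifold whose Szeg\H o kernel has no logarithmic term need not be locally homogeneous.

\subsection{Multinomial structures}\label{sec:intro:mult}
Let $(X,\eta,T)$ be a compact connected Sasakian manifold of dimension $2n+1\ge3$. It is \emph{toric}
if a torus $\TT=\ft/2\pi\Lambda$ of dimension $n+1$ acts effectively by automorphisms and $T\in\ft$.
Its moment cone is
\[
 C=\{\xi\in\ft^*:\ell_1(\xi)\ge0,\dots,\ell_d(\xi)\ge0\},
\]
where the $\ell_i\in\Lambda$ are the primitive normals of the facets, and $P=C\cap\{T=1\}$ is a
simple polytope. A dense open part of $X$ is a Reinhardt hypersurface in $(\C^*)^{n+1}$. The CR
structure is encoded by the support function $h:C\to\R$ of its logarithmic image, which is defined
up to a linear form (Section~\ref{sec:toric}).

Suppose that $P$ is combinatorially a product of simplices $\Delta^{n_1}\times\dots\times\Delta^{n_s}$,
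with $n_j\ge1$. The facets then fall into \emph{groups} $I_1,\dots,I_s$, with $|I_j|=n_j+1$. We call
$X$ \emph{multinomial} if $P$ is of this type and, up to a linear form,
\begin{equation}\label{eq:entropy}
 h=\sum_{j=1}^s\sum_{i\in I_j}\ell_i\log\frac{\ell_i}{L_j},\qquad L_j=\sum_{i\in I_j}\ell_i .
\end{equation}
Every moment cone of this combinatorial type carries such a structure (Lemma~\ref{lem:coord}).
For $s=1$ it is the CR sphere or a finite quotient of it.

\begin{introthm}[Invariant volume forms]\label{thm:A}
Let $X$ be a compact toric Sasakian manifold. There is a smooth $\TT$-invariant volume form on $X$
whose Szeg\H o kernel has no logarithmic term if and only if $X$ is multinomial.
\end{introthm}

\begin{introthm}[The Bergman kernel]\label{thm:B}
A compact toric Sasakian manifold is Bergman logarithmically flat if and only if it is multinomial
and the groups can be ordered so that each $L_j$, $j\ge2$, is a linear combination of the $\ell_i$
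with $i\in I_1\cup\dots\cup I_{j-1}$.
\end{introthm}

\subsection{The Sasakian volume form}\label{sec:intro:vol}
For the volume form $dV_\eta=\frac{2^{-n}}{n!}\eta\wedge(d\eta)^n$ the answer involves the Reeb field.
We call the group $I_j$ \emph{fixed} if $L_j=c_jT$ for a constant $c_j$, and \emph{moving} otherwise.
We write $a_j(g^T)$ for the Tian--Yau--Zelditch coefficients of the transverse metric.

\begin{introthm}[The Sasakian volume form]\label{thm:C}
Let $(X,\eta,T)$ be a compact toric Sasakian manifold. The Szeg\H o kernel of $dV_\eta$ has no
logarithmic term if and only if $X$ is multinomial and one can attach to the moving groups $I_j$
pairwise disjoint non-empty sets $J(j)$ of fixed groups so that
\begin{enumerate}[label=\rm(\alph*)]
\item $n_j=1$;
\item the number $\sigma_j=(n_l+1)/c_l$ is the same for all $l\in J(j)$;
\item $L_j=\sum_{l\in J(j)}\sum_{i\in I_l}\gamma_i\ell_i$, with coefficients $\gamma_i$ of sum $1$.
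\end{enumerate}
In this case
\begin{equation}\label{eq:const}
 \sum_{j\ge0}a_j(g^T)\,k^{n-j}
 =\prod_{l\ \mathrm{fixed}}\ \prod_{t=1}^{n_l}\Big(k+\frac t{c_l}\Big)
 \prod_{j\ \mathrm{moving}}(k+\sigma_j).
\end{equation}
In particular all the $a_j(g^T)$ are constant, $T$ generates a circle action, and $X$ is Bergman
logarithmically flat.
\end{introthm}

So in the toric case the logarithmic term of an irregular structure never vanishes, which extends
the three-dimensional statement of \cite[Cor.~7.6]{PS}. The last assertion answers, for compact toric
structures, the question of \cite{EXX2} whether Szeg\H o flatness implies Bergman flatness.
Moving groups do occur. They produce infinitely many simply connected Sasakian five-manifolds which
have the same coefficients $a_j$ as the round sphere and are not locally homogeneous
(Example~\ref{ex:five}). They cannot occur on circle bundles over smooth toric manifolds
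(Corollary~\ref{cor:bott}).

\subsection{Earlier work and ingredients}\label{sec:intro:used}
We start from the work of Palmieri and Shen \cite{PS}, which builds on \cite{HHMS,CHH}. By an exact
Fourier transform along the Reeb flow, and by locality, they identify the Szeg\H o symbol with the
Bergman expansion of the transverse germ. The tensor power $k$ thereby becomes a continuous
frequency, and no line bundle is needed. When the logarithmic term vanishes the symbol is a finite
sum, so $k$ may even be imaginary.

Our main step is to take, for imaginary $k$, the Fourier transform in the remaining torus directions.
The result is an exact product formula (Theorem~\ref{thm:product}). It says that the norms of the
monomials, suitably normalized, define an entire function which divides $k$ times a trigonometric
polynomial depending on the cone alone. The classification is read off from the zeros.

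Several ideas come from elsewhere. Traces of toric kernels are compared with lattice sums in
\cite{Zel}, see also \cite{MSY08} and \cite[Rem.~7.2]{PS}. The product formula has the shape of a
twisted period relation of rank one \cite{CM}, and its right side is, up to a constant, the
self-intersection number of a twisted cycle \cite{KY}. Those results concern integrals of products of
powers of linear forms, and our proof is independent of them. Support functions like
\eqref{eq:entropy} correspond to Horn--Kapranov parametrizations \cite{Kap,Huh}, and
Lemma~\ref{lem:inversion} is an asymptotic form of Good's inversion formula \cite{Good}. Complete
Reinhardt domains in $\C^2$ were treated by Nakazawa \cite{Nak}. The transverse metrics of
Example~\ref{ex:five} are of Calabi type, as is the non-compact metric with constant coefficients
studied in \cite{CL}.

The torus action is essential to our method. We do not settle the conjectures of Ramadanov and of Lu
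and Tian in general. The leaf spaces in Example~\ref{ex:five} are orbifolds, and we leave open whether
there is an inhomogeneous Szeg\H o flat metric on a smooth compact K\"ahler manifold.

\subsection{Organization}
Section~\ref{sec:toric} puts the results of \cite{PS} in toric coordinates.
Section~\ref{sec:product} proves the product formula, and Section~\ref{sec:zeros} deduces that $X$ is
multinomial. Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} prove the three theorems.
Section~\ref{sec:ex} treats circle bundles and dimension five.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item ``No logarithmic term'' means vanishing to infinite order over all of $X$, in the sense of
\cite[Def.~5.1]{PS}. Bergman logarithmic flatness is the corresponding local property of the CR
structure \cite{EXX1}.
\item $\ell_i$ and $L_j$, written without an argument, are evaluated at $\xi\in\ft^*\otimes\C$.
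We put $k=T(\xi)$ and $q_i=e^{2\pi\ii\ell_i}$.
\item Faces $F$ of $P$ are non-empty and include $P$. The set of facets containing $F$ is $I(F)$.
The interiors of $P$ and $C$ are $P^\circ$ and $C^\circ$.
\item $(z)_r=z(z+1)\cdots(z+r-1)$, and $c$ denotes a non-zero constant which may change.
\end{itemize}

\section{Toric Sasakian manifolds and their coefficients}\label{sec:toric}

\subsection{The support function}
We use the following standard facts \cite{Ler,MSY06,Abr}; see \cite{ACGT} for the equivalent forms of
the boundary conditions.
\begin{enumerate}[label=\rm(T\arabic*)]
\item The moment map identifies $X/\TT$ with $P$, and invariant smooth functions with smooth functions
on $P$. It sends $dV_\eta$ to a multiple of the Lebesgue measure $dp$. For each vertex $a$, the
$\ell_i$ with $i\in I(a)$ are part of a basis of $\Lambda$.
\item Over $P^\circ$, $X$ is the hypersurface $\log|z|^2=y(p):=\nabla h(p)$ in $(\C^*)^{n+1}$. Here $h$
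is homogeneous of degree one, $h-\sum\ell_i\log\ell_i$ is smooth on $C\setminus0$, and $h$ has positive
definite Hessian on the relative interior of every face of $P$. Conversely, every such $h$ on a moment
cone defines a toric CR structure, and every element of $\ft$ which is positive on $C\setminus0$ is a
Reeb field for it.
\end{enumerate}
In terms of the symplectic potential $G$ of the K\"ahler cone, $h=2G-k\log k$. We have
$h(\xi)=\sup_p\langle\xi,y(p)\rangle$, and adding a linear form to $h$ translates the hypersurface
inside $(\C^*)^{n+1}$.

Complete $T$ to a basis of $\ft$ of determinant one with respect to $\Lambda$. Write $\xi=(k,m)$ and
regard $P$ as a subset of $\R^n$. Then $u=\nabla(h|_P)$ is a diffeomorphism $P^\circ\to\R^n$. If
$\varphi(u)$ is the Legendre transform of $h|_P$, then $\varphi(w+\bar w)$ is a transverse K\"ahler
potential and $\langle\xi,y\rangle=m\cdot u-k\varphi(u)$. By (T2),
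\begin{equation}\label{eq:bdry}
 e^{\langle\xi,y(p)\rangle}=e^{\langle\xi,y_0(p)\rangle}\prod_i\ell_i(p)^{\ell_i(\xi)},\qquad
 du=\frac{\delta(p)\,dp}{\prod_i\ell_i(p)},
\end{equation}
with $y_0$ and $\delta>0$ smooth on $P$. In particular $dp/du$ decays exponentially as $|u|\to\infty$.

\subsection{The coefficients}
We treat two Hardy spaces together, labelled by $\varepsilon\in\{0,1\}$.
\begin{itemize}[leftmargin=*]
\item For $\varepsilon=0$ we take CR functions and an invariant volume form $\rho\,dV_\eta$, and define
$g(u)$ by $g\,du=\rho\,dp$.
\item For $\varepsilon=1$ we take CR $(n,0)$-forms as in \cite[\S8]{PS}, written in the frame
$dw_1\wedge\dots\wedge dw_n$, and put $g=1$.
\end{itemize}
A vector of weight $\xi\in\Lambda^*$ is a multiple of the monomial $z^\xi$. Up to a constant factor,
which we drop, the squared norm of $z^\xi$ is
\[
 A(\xi)=\int_{\R^n}e^{\langle\xi,y\rangle}g\,du .
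\]
By \eqref{eq:bdry}, the $z^\xi$ with
$\xi\in\Lambda_\varepsilon=\{\xi\in\Lambda^*:\ell_i\ge\varepsilon\text{ for all }i\}$ form an
orthogonal basis.

\begin{proposition}[The correspondence of \cite{PS} in toric form]\label{prop:PS}
There are $b_j\in C^\infty(P)$, with $b_0=1$, such that the formal series $B(k,u)$ defined by
$Bg\,du=\sum_jb_jk^{n-j}\,dp$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $\chi\in C_c^\infty((0,\infty))$ and every polynomial $Q$, as $\kappa\to\infty$,
\begin{equation}\label{eq:PS}
 \sum_{\xi\in\Lambda_\varepsilon}\chi\Big(\frac k\kappa\Big)Q(m)\frac{e^{\langle\xi,y\rangle}}{A(\xi)}
 \sim\int\chi\Big(\frac k\kappa\Big)e^{-k\varphi}Q(\partial_u)\big(e^{k\varphi}B\big)\,dk .
\end{equation}
After multiplication by $g\,du/dp$ this expansion is uniform on $P^\circ$.
\item In a transverse holomorphic chart with potential $\varphi$, the $b_j$ are the coefficients of the
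Bergman density for the weight $e^{-k\varphi+\psi}$. Here $\psi=\log(\rho\det\varphi_{z\bar z})$ if
$\varepsilon=0$, and $\psi=0$ if $\varepsilon=1$. For $\varepsilon=0$ and $\rho=1$, $b_j=a_j(g^T)$.
\item For $\varepsilon=0$, the Szeg\H o kernel has no logarithmic term if and only if $b_j=0$ for all
$j\ge n+1$. For $\varepsilon=1$, $X$ is Bergman logarithmically flat if and only if $b_j=0$ for all
$j\ge n+2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Pi$ be the projection onto the Hardy space. By \cite[Prop.~4.1, Thm.~8.8]{PS}, in every
Baouendi--Rothschild--Tr\`eves chart the kernel of $\chi(-\ii T/\kappa)\Pi$ is
$\int e^{\ii k\phi}\chi(k/\kappa)s\,dk$ modulo $O(\kappa^{-\infty})$ in $C^\infty$. The phase $\phi$ is
built from the almost analytic extension of the potential. The symbol $s$ does not depend on the Reeb
variables, and is the almost analytic extension of its diagonal values. These values are the local
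Bergman coefficients \cite[Thms.~1, 3]{PS}, and the logarithmic term vanishes exactly when they vanish
for $j\ge n+1$ \cite[Thm.~5.2]{PS}.

For functions these results are stated with $\rho=1$, and the proofs apply to every invariant $\rho$.
Indeed the hypotheses (K1)--(K4) of \cite[\S3.3]{PS} hold for any Reeb-invariant density. The locality
statement \cite[Rem.~1.6]{CHH} includes the volume form, and the germ of $\rho$ is carried to the
model over $\CP^n$ by a cut-off.

Now apply $Q$, as a polynomial in the generators of $\TT$, to the first variable of the kernel, and
restrict to the diagonal. This differential operator is smooth on $X$, which gives the uniformity.
Over $P^\circ$ the extensions of $\varphi$ and of the symbol can be taken to depend on $w+\bar w'$
only, which gives \eqref{eq:PS}. The coefficient $b_0$ is constant, and integration with $Q=1$ shows
that $b_0=1$. The second half of (iii) is the criterion of \cite[Thm.~1.11]{EXX1}, which applies because
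each Sasakian germ is a germ of a circle bundle over a ball \cite[Rem.~4.4]{PS}.
\end{proof}

Both conditions in (iii) imply
\begin{equation}\label{eq:F}
 b_j=0\qquad\text{for all }j\ge n+2. \tag{F}
\end{equation}
Under \eqref{eq:F}, $kB$ is a polynomial in $k$. \emph{We assume \eqref{eq:F} until the end of
Section~\ref{sec:zeros}.}

\begin{lemma}[Analyticity]\label{lem:analytic}
The transverse potentials and $\rho$ are real analytic. The functions $y_0$, $\delta$ and $\rho$
extend holomorphically to a neighborhood of $P$.
\end{lemma}
\begin{proof}
The coefficient $b_j$ is a polynomial in the inverse of $\varphi_{z\bar z}$, the derivatives of
$\varphi$ of order at most $2j+2$, and those of $\psi$ of order at most $2j$. By scaling, the
derivatives of top order enter linearly, so their coefficients can be found at the flat metric; cf.\
\cite[Thm.~3.1]{LT} and \cite[Ch.~4]{MM}. For the weight $e^{-k|z|^2+f}$, the first variation of the
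logarithm of the Bergman density is $(1-e^{\Delta/k})f$, where
$\Delta=\sum\partial_{z_i}\partial_{\bar z_i}$. Hence, for $j\ge1$,
\[
 b_j=\frac{\Delta^{j+1}\varphi}{(j+1)!}-\frac{\Delta^j\psi}{j!}+\text{terms of lower order},
\]
with $\Delta$ the K\"ahler Laplacian with frozen coefficients. Since $(j+1)!^2\ne j!\,(j+2)!$, the
system $b_{n+2}=b_{n+3}=0$ for $(\varphi,\psi)$ is elliptic in the sense of Douglis and Nirenberg.
Smooth solutions of analytic elliptic systems are analytic \cite{Mor}.

Near any orbit the K\"ahler cone has holomorphic coordinates $z_i$ in which $\TT$ acts diagonally, and
invariant analytic functions are analytic functions of the $|z_i|^2$. The moment map is therefore an
analytic change of these variables, and for each facet through the orbit $|z_i|^2/\ell_i(p)$ is
analytic and positive. This gives the second assertion.
\end{proof}

\section{The product formula}\label{sec:product}

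For $\operatorname{Re}\xi\in-C^\circ$ put
\[
 A^\vee(\xi)=\int_{\R^n}e^{-\langle\xi,y\rangle}B(k,u)\,du .
\]
Since $P$ is simple, $\int_P\prod\ell_i(p)^{\zeta_i-1}f\,dp\big/\prod\Gamma(\zeta_i)$ is entire in
$\zeta\in\C^d$ for smooth $f$, and also in any parameters on which $f$ depends holomorphically. Thus,
by \eqref{eq:bdry}, the functions
\[
 \Phi=\frac{A}{\prod_i\Gamma(\ell_i+1-\varepsilon)},\qquad
 \Psi=\frac{k\,A^\vee}{\prod_i\Gamma(\varepsilon-\ell_i)}
\]
are entire in $\xi$. Let
\[
 K=K_P=\sum_F\ \prod_{i\in I(F)}q_i\prod_{i\notin I(F)}(1-q_i).
\]

\begin{theorem}[Product formula]\label{thm:product}
As meromorphic functions of $\xi$,
\begin{equation}\label{eq:product}
 A\,A^\vee=(2\pi\ii)^n\sum_F\prod_{i\in I(F)}\frac{q_i}{1-q_i}.
\end{equation}
Consequently $\Phi\Psi=c\,k\,e^{-\pi\ii\sum\ell_i}K$.
\end{theorem}

The proof compares two expressions for the character of the Hardy space at frequency $k$. For
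$v\in\R^n$ and $k\in\C\setminus0$ put
\[
 \Theta(v,k)=\int_{\R^n}e^{k\varphi(u+v)}B(k,u+v)\,e^{-k\varphi(u)}g(u)\,du .
\]
For a vertex $a$ define $e_{a,i}\in\R^n$ by $m=ka+\sum_{i\in I(a)}\ell_i\,e_{a,i}$, and let $\det e_a$ be
the determinant of these vectors. Call $v$ \emph{generic} if all the numbers $\tau_{a,i}=e_{a,i}\cdot v$
are non-zero, and put
\[
 \Theta_0(v,k)=\sum_a|\det e_a|\,e^{ka\cdot v}\prod_{i\in I(a)}
 \frac{e^{\varepsilon\tau_{a,i}}}{1-e^{\tau_{a,i}}}.
\]

\begin{lemma}[The character]\label{lem:char}
The function $\Theta$ is real analytic in $v$, and $\Theta=\Theta_0$ for generic $v$.
\end{lemma}
\begin{proof}
The translation $u\mapsto u+v$ is the action of $\exp(v/2)\in(\C^*)^{n+1}$ on the K\"ahler cone,
followed by the radial projection to $X$. The factor $e^{\varphi(u+v)-\varphi(u)}$ is the squared
radius of the image point. By Lemma~\ref{lem:analytic}, $\Theta$ is thus the integral over the compact
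manifold $X$ of a density which is jointly analytic in $v$ and the point. This proves the first
assertion.

Fix a generic $v$, and expand $\Theta(tv,k)=\sum_j\theta_j(k)t^j$ and
$\Theta_0(tv,k)=\sum_{j\ge-n}\theta^0_j(k)t^j$. The coefficients are Laurent polynomials in $k$ of
degree at most $n+j$. We put $t=\kappa^{-2}$ and compute
\[
 S_\kappa=\sum_{\xi\in\Lambda_\varepsilon}\chi(k/\kappa)\,e^{t\,m\cdot v}
\]
in two ways. First, $t\,m\cdot v=O(\kappa^{-1})$ in this sum. Taylor's formula and the integral of
\eqref{eq:PS} against $g\,du$ give, for every $N$,
\begin{equation}\label{eq:S1}
 S_\kappa=\sum_{j<N}t^j\int\chi(k/\kappa)\,\theta_j(k)\,dk+O(\kappa^{n+1-N}).
\end{equation}

Second, we use the Lawrence--Varchenko decomposition of the simple polytope $P$ \cite{Law}. On the
lattice points with $k>0$ it reads
\[
 \mathbf 1_{\Lambda_\varepsilon}=\sum_a\ \prod_{\tau_{a,i}<0}\mathbf 1_{\{\ell_i\ge\varepsilon\}}
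 \prod_{\tau_{a,i}>0}\big(-\mathbf 1_{\{\ell_i<\varepsilon\}}\big).
\]
(For $\varepsilon=1$, apply it to $P$ with the facets moved slightly inwards, and pass to the limit.)
By (T1), the $\ell_i$ with $i\in I(a)$ take all integer values on $\Lambda^*$. When these values are
fixed, $k$ runs through an arithmetic progression. Its step is $|\det e_a|^{-1}$, because $dk\,dm$
gives $\Lambda^*$ covolume one. By Poisson summation, the sum of $\chi(k/\kappa)e^{tka\cdot v}$ over the
progression is $|\det e_a|$ times the integral, with an error $O(\kappa^{-\infty})$ which is uniform
in the progression. The remaining geometric series converge absolutely, with sums $O(\kappa^{2n})$.
Hence
\[
 S_\kappa=\int\chi(k/\kappa)\,\Theta_0(tv,k)\,dk+O(\kappa^{-\infty}),
\]
and \eqref{eq:S1} holds also with $\theta^0_j$ in place of $\theta_j$.

A monomial $k^i$ in $\theta_j-\theta^0_j$ contributes $\kappa^{i+1-2j}\int\chi(x)x^idx$. Each power of
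$\kappa$ comes from finitely many pairs $(i,j)$, and these have distinct $i$. As $\chi$ is arbitrary,
$\theta_j=\theta^0_j$ for all $j$. So $\Theta(tv,k)=\Theta_0(tv,k)$ for small $t>0$, and by
analyticity for all $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $k\ne0$ be imaginary. We compute $\int e^{-m\cdot v}\Theta\,dv$, as a tempered distribution in
$m\in\ii\,\R^n$, off the hyperplanes $\ell_i=0$.

The functions $e^{-k\varphi}g$ and $e^{k\varphi}B$ are bounded, and one of them decays exponentially.
So the transform of $\Theta$ is the product of $\int e^{m\cdot u-k\varphi}g\,du$ and
$\int e^{-m\cdot u+k\varphi}B\,du$. Insert the factor $\prod\ell_i(p)^\lambda$ in these integrals and
let $\lambda\downarrow0$. By \eqref{eq:bdry} they converge, locally uniformly off the hyperplanes, to
the continuations of $A$ and $A^\vee$. The transform is therefore $AA^\vee$.

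By Lemma~\ref{lem:char}, the meromorphic function $\Theta_0$ is holomorphic near $\R^n$. Hence $\Theta$
is the limit of $\Theta_0(v+\ii\lambda v_0,k)$ as $\lambda\downarrow0$, where $v_0$ is real and
generic. We transform each vertex term separately, using the $\tau_{a,i}$ as coordinates; the Jacobian
cancels $|\det e_a|$. For $\varepsilon-1<\operatorname{Re}\ell<\varepsilon$ and $q=e^{2\pi\ii\ell}$, a
shift of the contour by $2\pi\ii$ gives
\[
 \int_{\R+\ii0}\frac{e^{(\varepsilon-\ell)\tau}}{1-e^\tau}\,d\tau=\frac{2\pi\ii}{1-q},\qquad
 \int_{\R-\ii0}\frac{e^{(\varepsilon-\ell)\tau}}{1-e^\tau}\,d\tau=\frac{2\pi\ii\,q}{1-q}.
\]
By continuity these formulas give the tempered transforms at imaginary $\ell\ne0$. Thus
\[
 AA^\vee=(2\pi\ii)^n\sum_a\ \prod_{e_{a,i}\cdot v_0>0}\Big(1+\frac{q_i}{1-q_i}\Big)
 \prod_{e_{a,i}\cdot v_0<0}\frac{q_i}{1-q_i}.
\]
When the products are expanded, each face $F$ appears once, at the vertex where $v_0$ is smallest on
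$F$. This proves \eqref{eq:product} on an open subset of $\ii\,\ft^*$, hence everywhere. The last
assertion follows from the reflection formula for $\Gamma$.
\end{proof}

For the round $S^3$ one has $B=k+1$, $A=\Gamma(m+1)\Gamma(k-m+1)/\Gamma(k+2)$ and
$A^\vee=(k+1)\Gamma(-m)\Gamma(m-k)/\Gamma(-k)$. Both sides of \eqref{eq:product} then equal
$-\pi\sin\pi k/(\sin\pi m\,\sin\pi(k-m))$.

\section{Zeros and faces}\label{sec:zeros}

\subsection{The zeros lie on hyperplanes}
Let $\xi_0$ be complex and $\lambda\in C^\circ$. The function $p\mapsto\langle\lambda,y(p)\rangle$ has a
unique maximum, which is non-degenerate. Moreover $g$ and the leading coefficient of $B$ are positive.
Laplace's method therefore gives
\begin{equation}\label{eq:nonzero}
 \Phi(\xi_0+t\lambda)\ne0\quad\text{and}\quad\Psi(\xi_0-t\lambda)\ne0\qquad\text{for large real }t,
\end{equation}
and $h(\lambda)=\lim_{t\to\infty}t^{-1}\log A(t\lambda)$.

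\begin{lemma}[Factorization]\label{lem:factor}
There are finitely many non-zero $\mu_\alpha\in\Lambda$, non-negative on $C$, and $z_\alpha\in\C$ with
\begin{equation}\label{eq:factor}
 K=\prod_\alpha\big(1-e^{2\pi\ii(\mu_\alpha-z_\alpha)}\big).
\end{equation}
\end{lemma}
\begin{proof}
The function $K$ is a Laurent polynomial on the torus $(\ft^*\otimes\C)/\Lambda^*$. It equals $1$ plus
monomials whose exponents are positive on $C^\circ$. Let $V$ be an irreducible component of its zero
set. Let $\widetilde V$ be an irreducible component of the preimage of $V$ in $\ft^*\otimes\C$, and let
$\Lambda'\subset\Lambda^*$ be the stabilizer of $\widetilde V$. By Theorem~\ref{thm:product}, one of
$\Phi$ and $\Psi$ vanishes identically on $\widetilde V$. By \eqref{eq:nonzero}, $\Lambda'$ does not
meet $C^\circ$.

In particular $\Lambda'$ has rank at most $n$, and some primitive $\mu\in\Lambda$ vanishes on it. Then
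$\mu$ descends to the regular part of $V$, so the character $e^{2\pi\ii\mu}$ has a holomorphic logarithm
there. A regular function with a holomorphic logarithm is constant: on an algebraic curve it can have
neither a zero nor a pole at a puncture. Hence $\widetilde V$ is a hyperplane $\{\mu=\text{const}\}$,
and $\Lambda'=\mu^\perp\cap\Lambda^*$. Since $\Lambda'$ misses $C^\circ$, we may choose the sign so that
$\mu\ge0$ on $C$. This gives \eqref{eq:factor} up to a monomial factor, and comparing the lowest terms
shows that this factor is $1$.
\end{proof}

\begin{lemma}[Gamma products]\label{lem:gamma}
For any factorization as in Lemma~\ref{lem:factor},
\begin{equation}\label{eq:gamma}
 A=e^{E}R\,\frac{\prod_i\Gamma(\ell_i+1-\varepsilon)}{\prod_\alpha\Gamma(\mu_\alpha-z_\alpha)} .
\end{equation}
Here $E$ is affine, and $R$ is a finite product of integer powers of $k$ and of functions
$\mu_\alpha-z_\alpha-t$ with $t\in\Z$. If $E_1$ is the linear part of $E$, then
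\[
 h=\sum_i\ell_i\log\ell_i-\sum_\alpha\mu_\alpha\log\mu_\alpha+\operatorname{Re}E_1 ,
\]
and every $\mu_\alpha$ is positive on $C\setminus0$.
\end{lemma}
\begin{proof}
The divisor of $\Phi\Psi$ consists of $\{k=0\}$ and the hyperplanes $\{\mu_\alpha=z_\alpha+t\}$,
$t\in\Z$. By \eqref{eq:nonzero}, $\Phi$ does not vanish identically on those with $t\gg0$, and $\Psi$
does not vanish identically on those with $t\ll0$. So the divisors of $\Phi$ and of
$\prod\Gamma(\mu_\alpha-z_\alpha)^{-1}$ differ by finitely many of these hyperplanes. This gives
\eqref{eq:gamma} with $E$ entire.

By \eqref{eq:bdry} and Lemma~\ref{lem:analytic}, we may replace $P$, in the integral defining $A$, by
its Pochhammer regularization \cite[\S3.2]{AK}. This writes $A\prod(1-q_i)$ as a combination, with
coefficients polynomial in the $q_i^{\pm1}$, of integrals over fixed compact chains which lie near $P$
and avoid the hyperplanes $\ell_i(p)=0$. So $A\prod(1-q_i)$ is entire of exponential type. Therefore
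$e^E$ is a quotient of entire functions of order at most one, and $E$ is affine.

Now apply Stirling's formula to $t^{-1}\log A(t\xi)$. The limit is finite, so
$\sum\mu_\alpha=\sum\ell_i$, and we obtain the formula for $h$. If some $\mu_\alpha$ vanished at a point
of $C\setminus0$, the inward derivative of $\sum\mu_\alpha\log\mu_\alpha$ would be $-\infty$ there.
This contradicts (T2).
\end{proof}

\subsection{Two-dimensional faces}
Restrict $K$ to the linear span of a face $F$, where $q_i=1$ for $i\in I(F)$. Only the faces of $F$
contribute, so on this span
\begin{equation}\label{eq:restrict}
 K_P=K_F\prod_{\text{facets $i$ disjoint from }F}(1-q_i).
\end{equation}
Here $K_F$ is formed with the forms $\ell_i$ which define the facets of $F$. For a simplex,
$K_F=1-\prod q_i$.

\begin{lemma}[Polygons]\label{lem:polygon}
Every two-dimensional face of $P$ has at most four sides.
\end{lemma}
\begin{proof}
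Suppose that a face $F$ has $r\ge5$ sides. Let $W$ be its linear span, and let
$\ell_1,\dots,\ell_r\in W^*$ define its sides in cyclic order. By \eqref{eq:restrict} and unique
factorization, $K_F$ has a factorization \eqref{eq:factor} with forms $\mu_\alpha\in W^*$ which are
positive on $F$. The highest term of $K_F$ is $\pm q_1\cdots q_r$, so
\begin{equation}\label{eq:mass}
 \sum_\alpha\mu_\alpha=\ell_1+\dots+\ell_r .
\end{equation}
The lowest Taylor term of $K_F$ at $\xi=0$ is $c\prod\ell_i\cdot\sum_i(\ell_i\ell_{i+1})^{-1}$. It is
non-zero, so $K_F$ vanishes to order exactly $r-2$ at $0$.

Regard the rays of $\ell_1,\dots,\ell_r$ as the vertices $1,\dots,r$ of a convex polygon. The rays of the
$\mu_\alpha$ are interior points, which we call \emph{marked}. Restriction to $\{\ell_i=0\}$ is the
central projection from the vertex $i$, and on this plane
\begin{equation}\label{eq:side}
 K_F=(1-q_{i-1}q_{i+1})\prod_{j\ne i,i\pm1}(1-q_j).
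\end{equation}
Factors which belong to different rays are coprime, so \eqref{eq:factor} and \eqref{eq:side} can be
compared ray by ray.

For a diagonal $[i,j]$, write the sum of the $\mu_\alpha$ which lie on it as $x\ell_i+x'\ell_j$.
Comparing the highest terms on the ray of $\ell_j$ in \eqref{eq:side} gives $x'\ge1$. Equality holds
exactly when $\ell_{i-1}+\ell_{i+1}$ is not proportional to $\ell_j$ modulo $\ell_i$. In the same way
$x\ge1$. In particular, every diagonal contains a marked point.

Add these inequalities over the $r$ \emph{short} diagonals $[i-1,i+1]$, and evaluate at a point in the
relative interior of $F$. The total is at least $2\sum\ell_i$. It is also at most $2\sum\mu_\alpha$,
because no interior point lies on three short diagonals. By \eqref{eq:mass}, equality holds throughout.
Hence $x=x'=1$ on every short diagonal, and every marked point is one of the crossings
$[i-1,i+1]\cap[i,i+2]$. No third diagonal passes through such a crossing, since it would have to end
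at both $i$ and $i+1$.

If $r\ge6$, a diagonal which is not short contains no marked point, a contradiction. If $r=5$, all
diagonals are short. By the equality case, the factor $1-q_{i-1}q_{i+1}$ in \eqref{eq:side} comes from
marked points which lie on no diagonal through $i$. The only candidate is $[i+1,i+3]\cap[i+2,i+4]$. So
the factor of $K_F$ which belongs to this crossing vanishes at $\xi=0$. This holds for five different
crossings, whereas $K_F$ vanishes to order $3$. This is again a contradiction.
\end{proof}

\begin{proposition}[The CR structure]\label{prop:mult}
Under \eqref{eq:F}, $X$ is multinomial and $K=\prod_j(1-e^{2\pi\ii L_j})$. If $h$ is normalized to equal
\eqref{eq:entropy}, then
\begin{equation}\label{eq:Afinal}
 A=c\,R\,\frac{\prod_i\Gamma(\ell_i+1-\varepsilon)}{\prod_j\Gamma(L_j)},
\end{equation}
where $R$ is a finite product of integer powers of $k$ and of functions $L_j-t$ with $t\in\Z$.
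\end{proposition}
\begin{proof}
A simple polytope whose two-dimensional faces are triangles or quadrilaterals is combinatorially a
product of simplices \cite[Prop.~4.5]{Wie}, see also \cite{YM}. The polynomial $K$ is multiplicative
under products, which gives the formula for $K$. Apply Lemma~\ref{lem:gamma} to this factorization.
With $h$ normalized, $\operatorname{Re}E_1=0$. Since $A$ is real on $C^\circ$, $E$ is constant.
\end{proof}

\section{Multinomial structures: proof of Theorem~\ref{thm:A}}\label{sec:A}

From now on $P$ is combinatorially a product of simplices and $h$ is given by \eqref{eq:entropy}. We no
longer assume \eqref{eq:F}. The facets of one group have no common point, so $L_j>0$ on $C\setminus0$.
For $p\in P$ and $i\in I_j$ put $x_i=\ell_i(p)/L_j(p)$. Then
$e^{\langle\xi,y\rangle}=\prod x_i^{\ell_i}$.

Choose a vertex, and let $I_j'\subset I_j$ consist of the $n_j$ facets of the group which contain it.
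We use the $m_i=\ell_i$ with $i\in I'=\bigcup I_j'$ as coordinates; this changes the measures only by
constant factors. Write
\begin{equation}\label{eq:M}
 L_j=\lambda_jk+\sum_{i\in I'}a_{ji}\ell_i,\qquad M_{jl}(x)=\sum_{i\in I'_l}a_{ji}x_i,\qquad
 D(x)=\det\big(\mathrm{Id}-M(x)\big).
\end{equation}
Here $\lambda_j>0$, and $D$ is affine in each group of variables. Let $dx=\prod_{i\in I'}dx_i$.

\begin{lemma}[Coordinates]\label{lem:coord}
The function \eqref{eq:entropy} satisfies \textup{(T2)}. The map $x:P\to\prod\Delta^{n_j}$ is a
diffeomorphism, $D>0$, and
\begin{equation}\label{eq:jac}
 dp=D^{-1}\prod_jL_j(p)^{n_j}\,dx,\qquad du=D\,\frac{dx}{\prod_ix_i}.
\end{equation}
\end{lemma}
\begin{proof}
Let $p\in P$ and $v\in\ft^*$ satisfy $\ell_i(v)=t_j\ell_i(p)$ for all $j$ and all $i\in I_j$. Then
$v-(\min t_j)p$ lies in $C$ and is annihilated by some $L_j$, so $v\in\R p$. This shows that $x$ is an
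injective immersion. It preserves interiors and boundaries, so it is onto. On each face the Hessian
of $h$ is $\sum_jL_j\sum_i dx_i^2/x_i$, summed over the $i\in I_j$ with $x_i>0$. It is therefore
positive definite, and (T2) holds.

Differentiating $\ell_i(p)=x_iL_l(p)$ for $i\in I_l'$ gives
$dp_i-x_i\sum_{i'}a_{li'}dp_{i'}=L_l(p)\,dx_i$. The identity
$\det(\mathrm{Id}-UV)=\det(\mathrm{Id}-VU)$ then gives $D\,dp=\prod L_j(p)^{n_j}dx$. So $D$ does not
vanish, and $D=1$ at the chosen vertex.

Next let $i_j$ be the element of $I_j\setminus I_j'$, and put $t_i=\log(x_i/x_{i_l})$ for $i\in I_l'$.
Then
\begin{equation}\label{eq:u}
 u_i=t_i+\sum_ja_{ji}\log x_{i_j},\qquad \varphi=-\sum_j\lambda_j\log x_{i_j},
\end{equation}
and $d\log x_{i_j}=-\sum_{i\in I_j'}x_i\,dt_i$. The same identity gives $du=D\,dt$, and
$dt=dx/\prod x_i$.
\end{proof}

\begin{lemma}[Inversion]\label{lem:inversion}
Suppose that $1/A=Q\,N_\varepsilon$, where $Q(k,m)$ is a polynomial and
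\[
 N_\varepsilon=\frac{\prod_j\Gamma\big(L_j+1-\varepsilon(n_j+1)\big)}
 {\prod_i\Gamma(\ell_i+1-\varepsilon)} .
\]
Then $B=c\,e^{-k\varphi}Q(k,\partial_u)(e^{k\varphi}f)$, where $f=D^{-1}\prod_ix_i^\varepsilon$. In
particular $b_j=0$ for all $j\ge n+1$.
\end{lemma}
\begin{proof}
\emph{Step 1: from the sum to an integral.} Fix $u$, and let $p$ be the corresponding point of
$P^\circ$. Consider \eqref{eq:PS} for the constant polynomial. The terms with $m/k$ outside a
neighborhood of $p$ are exponentially small. Indeed $h(\xi)-\langle\xi,y\rangle$ is at least a positive
multiple of $k$ there, while $A\ge e^{h-o(k)}$ uniformly on $C$. Near $p$, each derivative of the
summand in $\xi$ gains a factor $\kappa^{-1/2}$. By Poisson summation we may replace the sum by the
integral, and so
\[
 B(k,u)\sim c\int e^{\langle\xi,y\rangle}A(\xi)^{-1}\,dm,
\]
with the integral localized near $m=kp$. Multiplication by $m$ corresponds to
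$e^{-k\varphi}\partial_ue^{k\varphi}$. It therefore suffices to show that
$\int e^{\langle\xi,y\rangle}N_\varepsilon\,dm\sim f$.

\emph{Step 2: formal Fourier inversion.} Laplace's method defines formal series $\mathcal L_k$ and
$\mathcal L^*_k$ in $k^{-1}$, with differential operators as coefficients, by
\[
 \int e^{k(p\cdot u-\varphi)}f_1\,du\sim\Big(\frac{2\pi}k\Big)^{\frac n2}e^{kh}\mathcal L_kf_1,\qquad
 \int e^{k(p\cdot u-h)}f_2\,dp\sim\Big(\frac{2\pi}k\Big)^{\frac n2}e^{k\varphi}\mathcal L^*_kf_2 .
\]
For compactly supported amplitudes and imaginary $k$, the same expansions hold by stationary phase. For
such $k$ the Fourier inversion formula gives $\mathcal L_k^*\mathcal L_{-k}=\mathrm{Id}$. This is an
identity of formal series.

\emph{Step 3: Stirling's series.} By \eqref{eq:jac} and Dirichlet's integral,
\[
 \int e^{\langle\xi,y\rangle}f\,du
 =\frac{\prod_i\Gamma(\ell_i+\varepsilon)}{\prod_j\Gamma\big(L_j+\varepsilon(n_j+1)\big)} .
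\]
The function $N_\varepsilon$ is obtained from the right side by replacing each $\Gamma(z+a)$ by
$1/\Gamma(z+1-a)$. Now $\Gamma(z+a)\sim\sqrt{2\pi}\,z^{z+a-1/2}e^{-z}S_a(z)$, and the symmetry of the
Bernoulli polynomials under $a\mapsto1-a$ gives $S_{1-a}(z)^{-1}=S_a(-z)$. Hence
\[
 N_\varepsilon(k,kp)\sim(2\pi k)^{-n/2}e^{-kh(p)}\mathcal L_{-k}f .
\]
By Step 2, $\int e^{\langle\xi,y\rangle}N_\varepsilon\,dm\sim\mathcal L_k^*\mathcal L_{-k}f=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If the logarithmic term vanishes for an invariant volume form, then \eqref{eq:F} holds with
$\varepsilon=0$, and Proposition~\ref{prop:mult} applies. Conversely, let $X$ be multinomial and take
$\rho=dx/dp$, which is smooth and positive. Then
$A=\prod\Gamma(\ell_i+1)/\prod\Gamma(L_j+n_j+1)$, so $1/A=N_0\prod(L_j+1)_{n_j}$. By
Lemma~\ref{lem:inversion} and Proposition~\ref{prop:PS}(iii), the logarithmic term vanishes.
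\end{proof}

\section{The Bergman kernel: proof of Theorem~\ref{thm:B}}\label{sec:B}

\begin{lemma}[Triangular form]\label{lem:tri}
The function $D$ is constant if and only if the groups can be ordered so that $M_{jl}=0$ for $l\ge j$.
This holds if and only if there is an order as in Theorem~\ref{thm:B} with $L_1$ proportional to $T$.
\end{lemma}
\begin{proof}
The function $D-1$ is the signed sum of the principal minors of $M$. These have different multidegrees
in the groups of variables, so they all vanish if $D$ is constant. Draw an arrow $j\to l$ when
$M_{jl}\not\equiv0$. A shortest cycle would give a non-zero principal minor. So there is no cycle, and
$M$ is strictly triangular in a suitable order. The converse is clear. The second assertion follows
from \eqref{eq:M}, by induction on $j$ and the relation $\ell_{i_l}=L_l-\sum_{i\in I_l'}\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
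Let $\varepsilon=1$. By Proposition~\ref{prop:mult} we may assume that $X$ is multinomial. For the
measure $\prod x_i^{\ell_i-1}dx$ the groups of variables are independent, and $x_i$ has mean
$\ell_i/L_j$. Since $D$ is affine in each group, \eqref{eq:jac} gives
\begin{equation}\label{eq:AB}
 A=\widetilde D\,\frac{\prod_i\Gamma(\ell_i)}{\prod_j\Gamma(L_j+1)},\qquad
 \widetilde D=D(\ell/L)\prod_jL_j=\det\Big(L_j\delta_{jl}-\sum_{i\in I_l'}a_{ji}\ell_i\Big)_{j,l}.
\end{equation}
The columns of this matrix add up to $k\lambda$, where $\lambda=(\lambda_j)$. So
$\widetilde D=k\widetilde D_0$, where $\widetilde D_0$ is the determinant with the first column replaced
by $\lambda$. A change of Reeb field rescales $\lambda$ and adds multiples of $\lambda$ to the columns.
Hence the polynomial $\widetilde D_0$, of degree $s-1$, does not depend on the Reeb field, up to a
constant factor.

Suppose that $X$ is Bergman logarithmically flat. By Theorem~\ref{thm:product}, the lowest Taylor term
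of $\Phi$ at $\xi=0$ divides that of $kK$. That is, $\widetilde D_0$ divides $\prod L_j$. After
renumbering, $\widetilde D_0=c\prod_{j\ge2}L_j$. For the Reeb field $L_1$ we then have
$\widetilde D=c\prod_jL_j$. So $D$ is constant, and Lemma~\ref{lem:tri} gives the required order.

Conversely, suppose that such an order exists. Bergman logarithmic flatness is a property of the CR
structure, so we may take $T=L_1$. Then $D=1$, and \eqref{eq:AB} gives
$1/A=N_1\prod(L_j-n_j)_{n_j}$. Lemma~\ref{lem:inversion} and Proposition~\ref{prop:PS}(iii) finish the
proof.
\end{proof}

\section{The Sasakian volume form: proof of Theorem~\ref{thm:C}}\label{sec:C}

In this section $\varepsilon=0$ and $\rho=1$. For multinomial $X$, \eqref{eq:jac} gives
\begin{equation}\label{eq:AS}
 A=\int\prod_ix_i^{\ell_i}\,w(x)\,dx,\qquad w=D^{-1}\prod_jL_j(p)^{n_j}.
\end{equation}

\begin{lemma}[Edges]\label{lem:edge}
Suppose that the Szeg\H o kernel of $dV_\eta$ has no logarithmic term. Then $D=1$. On each edge of $P$
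at most one $L_j$ is non-constant, and for this $j$ one has $n_j=1$.
\end{lemma}
\begin{proof}
Along an edge $e$, two coordinates of one group $I_l$ are $x_{i'}=t$ and $x_{i''}=1-t$. In every other
group one coordinate equals $1$. Let $w_e(t)$ be the restriction of $w$. Divide \eqref{eq:AS} by
$\prod_{i\in I(e)}\Gamma(\ell_i+1)$ and set these $\ell_i$ equal to $-1$. On the resulting affine plane,
$\alpha=\ell_{i'}+1$ and $\beta=\ell_{i''}+1$ are coordinates, and $L_l=\alpha+\beta-n_l-1$. For
$j\ne l$, the remaining form of the group $I_j$ equals $L_j+n_j$. So \eqref{eq:Afinal} becomes
\begin{equation}\label{eq:beta}
 \int_0^1t^{\alpha-1}(1-t)^{\beta-1}w_e\,dt
 =R_e(\alpha,\beta)\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)} .
\end{equation}
Here $R_e$ is a constant times a product of integer powers of affine functions. Their linear parts have
positive coefficients in $\alpha$ and $\beta$, because $T$ and the $L_j$ are positive on $e$.

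The left side of \eqref{eq:beta}, divided by $\Gamma(\alpha)\Gamma(\beta)$, is entire. Hence
$(\alpha+\beta)_NR_e$ is a polynomial for some $N$. Its degree is at most $N$, because $R_e$ is a mean
value of $w_e$ for $\alpha,\beta>0$. Therefore
$w_e(t)=\lim_{\lambda\to\infty}R_e(\lambda t,\lambda(1-t))$ is a polynomial.

On the other hand, \eqref{eq:M} says that $(\mathrm{Id}-M)L(p)=\lambda$. By Cramer's rule,
$L_j(p)=D_j/D$, where $D_j$ and $D$ are affine in $t$ along $e$. So $w_e=\prod D_j^{n_j}/D^{n+1}$, and
this is a polynomial only if $D$ is constant on $e$. As $e$ is arbitrary, $D=1$ at all vertices, and
hence everywhere.

Now $w_e=\prod L_j(p)^{n_j}$ has degree $r=\sum n_j$, summed over the $j$ for which $L_j$ is
non-constant on $e$. Write $w_e=\sum_{a+b=r}w_{ab}t^a(1-t)^b$. Then $R_e=U/(\alpha+\beta)_r$, where
\[
 U=\sum_{a+b=r}w_{ab}\,(\alpha)_a(\beta)_b .
\]
So $U$ is a constant times a product of $r$ affine factors whose linear parts have positive
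coefficients. None of these linear parts is a multiple of $\alpha+\beta$, because $w_e$ has degree
exactly $r$ in $t$. The polynomial $U$ vanishes at $(-a,-b)$ for all integers $a,b\ge0$ with $a+b<r$.

Suppose that $r\ge2$. None of the $r$ lines contains two of the $r$ points with $a+b=r-1$, so each
contains exactly one. One of the lines also passes through the origin. This is impossible, since its
coefficients are positive. Hence $r\le1$.
\end{proof}

The last step is the counting argument for lines covering a triangular array of lattice points,
familiar from Problem~1 of the 2025 International Mathematical Olympiad.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that the logarithmic term vanishes. Then $X$ is multinomial by Theorem~\ref{thm:A}. By
Lemmas~\ref{lem:edge} and~\ref{lem:tri}, we may order the groups so that
\[
 L_j(p)=\lambda_j+\sum_{l<j}M_{jl}(x)L_l(p).
\]
A moving $L_j$ is non-constant on some edge, so (a) holds.

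\emph{Step 1: moving groups depend only on fixed ones.} Suppose that $I_l$ is moving and that the
column $l$ of $M$ is not zero. Let $I_l'=\{i\}$, and let $j$ be minimal with $a_{ji}\ne0$. The functions
$L_{j'}(p)$ with $j'<j$, among them $L_l(p)$, do not depend on $x_i$. So there are two edges, differing
only in that $x_i=0$ on one and $x_i=1$ on the other, on both of which $L_l$ is non-constant. The
restrictions of $L_j$ to them differ by $a_{ji}L_l$. Thus $L_j$ is non-constant on one of them, which
contradicts Lemma~\ref{lem:edge}.

For a moving group let $J(j)=\{l:M_{jl}\not\equiv0\}$. This is a non-empty set of fixed groups. Two
non-constant affine functions on a simplex are both non-constant on some edge. By
Lemma~\ref{lem:edge}, the sets $J(j)$ are therefore disjoint.

\emph{Step 2: the norms.} Write $L_j=\sum_{l\in J(j)}\sum_{i\in I_l}\gamma_i\ell_i$, and for fixed $l$
put $\sigma_l=(n_l+1)/c_l$. On $P$ we have $\ell_i(p)=c_lx_i$ for $i\in I_l$. For the measure
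$\prod x_i^{\ell_i}dx$ this function has mean $(\ell_i+1)/(k+\sigma_l)$. As the sets $J(j)$ are disjoint,
\eqref{eq:AS} gives
\begin{equation}\label{eq:PhiS}
 \Phi=\frac{c}{\prod_j\Gamma(L_j+n_j+1)}\prod_{j\ \mathrm{moving}}W_j,\qquad
 W_j=\sum_{l\in J(j)}\frac{\sum_{i\in I_l}\gamma_i(\ell_i+1)}{k+\sigma_l}.
\end{equation}

\emph{Step 3: conditions \textup{(b)} and \textup{(c)}.} The numerators in $W_j$ are non-constant affine
functions of disjoint sets of the variables $m_i$. For generic $k$, the zero set of $W_j$ is a
hyperplane in $m$, and its direction varies with $k$ unless all the $\sigma_l$, $l\in J(j)$, agree. By
Theorem~\ref{thm:product} only finitely many directions can occur. This proves (b).

Thus $W_j=(L_j+\gamma)/(k+\sigma_j)$, with $\gamma=\sum\gamma_i$. The number $\gamma$ is positive: it
equals $\sigma_jL_j(p)$ at the point $p$ which corresponds to the barycenter of $\prod\Delta^{n_l}$.
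No other $L_{j'}$ is proportional to $L_j$. So among the hyperplanes $\{L_j=\text{const}\}$, the function
$kK$ vanishes only on those with $L_j\in\Z$, and only to first order. The corresponding factor of $\Phi$
is $(L_j+\gamma)/\Gamma(L_j+2)$, and $1/\Gamma(L_j+2)$ already vanishes at $L_j=-2,-3,\dots$. Hence
$\gamma=1$, which is (c).

\emph{Step 4: the converse.} Suppose that $X$ is multinomial and that (a)--(c) hold. Then $D=1$, and
\eqref{eq:PhiS} holds with $W_j=(L_j+1)/(k+\sigma_j)$. So $1/A=c\,Q(k)N_0$, where $Q$ is the right side
of \eqref{eq:const}. By Lemma~\ref{lem:inversion}, $B$ is a multiple of $Q(k)$, and $b_0=1$ gives
\eqref{eq:const}. In particular the logarithmic term vanishes. There is at least one fixed group, so $T$
is proportional to a lattice vector. Listing the fixed groups first gives an order as in
Theorem~\ref{thm:B}.
\end{proof}

\section{Circle bundles and dimension five}\label{sec:ex}

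A \emph{generalized Bott manifold} is obtained from a point by repeatedly passing to the
projectivization of a sum of line bundles. A projective toric manifold is of this kind exactly when its
polytope is combinatorially a product of simplices \cite[Thm.~6.4]{CMS}.

\begin{corollary}[Polarized toric manifolds]\label{cor:bott}
Let $L$ be an ample line bundle on a compact toric manifold $Y$, and consider the torus-invariant
K\"ahler metrics polarized by $L$.
\begin{enumerate}[label=\rm(\roman*)]
\item One of them is Bergman logarithmically flat if and only if $Y$ is a generalized Bott manifold. It
is then unique up to the action of the complex torus. With the notation of \eqref{eq:M} and the order of
Lemma~\ref{lem:tri}, its potential is
\[
 \varphi=\sum_j\lambda_j\log f_j,\qquad f_l=1+\sum_{i\in I_l'}|z_i|^2\prod_{j>l}f_j^{\,a_{ji}} .
\]
\item The Szeg\H o kernel of the circle bundle has no logarithmic term if and only if $Y$ is a product of
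projective spaces and the metric is a product of multiples of Fubini--Study metrics.
\end{enumerate}
\end{corollary}
\begin{proof}
For the circle bundle, $T$ and the $\ell_i$ with $i\in I(a)$ form a basis of $\Lambda$ at every vertex
$a$. Suppose that $X$ is multinomial. At $a$ we have $d\ell_i=L_j\,dx_i$ for $i\in I(a)\cap I_j$, so
\eqref{eq:jac} gives $D=1$ there. Hence $D=1$ everywhere, and the order required in
Theorem~\ref{thm:B} exists by Lemma~\ref{lem:tri}. This proves (i). The potential is \eqref{eq:u}, with
$f_j=1/x_{i_j}$ and $|z_i|^2=e^{u_i}$.

For (ii), suppose that Theorem~\ref{thm:C} holds with a moving group $I_j$. In \eqref{eq:M} choose a vertex
at which $L_j$ is smallest. Then the $a_{ji}$ are non-negative integers, not all zero. Evaluating $L_j$
at $k=\sigma_j$ and $\ell_i=1$, $i\in I'$, gives
\[
 1=\sum\gamma_i=\lambda_j\sigma_j+\sum_ia_{ji}>1,
\]
which is absurd. So all groups are fixed, and \eqref{eq:entropy} is the potential of a product of
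Fubini--Study metrics. The converse is contained in Theorem~\ref{thm:C}.
\end{proof}

For the blow-up of $\CP^n$ at a point, (i) recovers the example of \cite[App.~A]{LS} and shows that it is
unique among invariant metrics. The blow-ups of $\CP^2$ at two or three points in general position
carry no invariant Bergman logarithmically flat metric, in any polarization.

\begin{example}[Inhomogeneous five-manifolds]\label{ex:five}
Let $r_1\ne r_2$ be coprime positive integers, and put $r=r_1+r_2$ and $\gamma_i=r_i/r$. Let
$\ell_1,\dots,\ell_4$ be the standard generators of
\[
 \Lambda=\Z^4/\Z(r_1,r_2,-r,-r).
\]
They define a cone over a quadrilateral, with groups $\{1,2\}$ and $\{3,4\}$. Since $\gcd(r_i,r)=1$, the
circle action on $S^3\times S^3$ with weights $(r_1,r_2,-r,-r)$ is free. The quotient $X$ is a simply
connected five-manifold with this moment cone.

Give $X$ the multinomial structure and the Reeb field $T=\ell_1+\ell_2$. Then
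$L_2=\gamma_1\ell_1+\gamma_2\ell_2$, so Theorem~\ref{thm:C} applies with $c_1=1$ and $\sigma_2=2$. The
Szeg\H o kernel of $dV_\eta$ has no logarithmic term, and
\[
 \sum_ja_j(g^T)\,k^{2-j}=(k+1)(k+2),
\]
exactly as for the round $S^5$.

By \eqref{eq:u}, a transverse potential is
\[
 \varphi=\log\big(|z_1|^2(1+|z_2|^2)^{\gamma_1}+(1+|z_2|^2)^{\gamma_2}\big).
\]
This is a metric of Calabi type over $\CP^1$, with moment map $t=x_1\in[0,1]$ and profile $t(1-t)$. Its
horizontal part is $L=\gamma_1t+\gamma_2(1-t)$ times the Fubini--Study metric. The horizontal Ricci
eigenvalue is
\[
 \frac1L\Big(2-(\gamma_1-\gamma_2)\frac{\big(t(1-t)L\big)'}{L}\Big)=3+\frac{\gamma_1\gamma_2}{L^2}.
\]
The scalar curvature is $2a_1=6$, so the other eigenvalue is $3-\gamma_1\gamma_2/L^2$. These functions are
not constant, and $X$ is therefore not locally homogeneous. Their range determines $\{r_1,r_2\}$, so we
obtain infinitely many non-isomorphic Sasakian manifolds.
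\end{example}

\end{document}
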